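\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{predl}{Statement}
\newtheorem{prop}{Proposition}
\newtheorem{concl}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof. }}{$\bigtriangleup$\medskip}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sign}{\mathop{\rm sgn}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}
\title{The Degree in One Matrix of Generators of the Algebra of Invariants
of $n\times n$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a field of characteristic $0$ or greater than $2n$, the highest degree in
one matrix of a minimal generator of the algebra of invariants of several
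$n\times n$ matrices ($n\geq3$) is shown to be exactly $n(n-1)/2$. In an algebra
with the identity $x^n=0$ over such a field, every principal ideal is nilpotent
of degree at most $n(n-1)/2+1$, and this bound is attained.
\end{abstract}

\section{Introduction}
Throughout, $K$ is an infinite field of characteristic $p\geq0$, and $n\geq2$.
Let $X_r=(x_{ij}(r))$, $1\leq r\leq d$, be generic $n\times n$ matrices, and let
$K_{n,d}$ be the polynomial ring in their entries. The group $G=GL_n(K)$ acts on
it by simultaneous conjugation, and $R_{n,d}=K_{n,d}^G$ is the algebra of matrix
invariants. It is generated by the coefficients of the characteristic
polynomials of words in $X_1,\ldots,X_d$ \cite{Pro,Don}. If $p=0$ or $p>n$, the
traces of words suffice.

Write $R_{n,d}^+$ for the ideal of invariants without constant term, and
$f\equiv g$ if $f-g\in(R_{n,d}^+)^2$. An invariant $f$ with $f\equiv0$ is
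{\it decomposable}. The multidegrees occurring in a minimal multihomogeneous
system of generators are those of the indecomposable elements of $R_{n,d}^+$.
Let $D(n,d,K)$ be the highest total degree of such an element, and let
$D_1(n,d,K)$ be the highest degree in a single matrix.

These numbers are tied to the relatively free $d$-generated algebra $N_{n,d}$
(without unit) with the identity $a^n=0$. We denote its nilpotency degree by
$C(n,d,K)$. Further, let $C_1(n,K)$ be the least $C$ such that $I^C=0$ whenever
$I$ is a two-sided ideal generated by one element of an associative algebra with
this identity. Equivalently, $C_1(n,K)-1$ is the greatest number of times that
one letter can occur in a non-zero word of some $N_{n,d}$.

For $p=0$ or $p>n$, the Dubnov--Ivanov--Nagata--Higman Theorem bounds $C(n,d,K)$
independently of $d$ \cite{Hig}. For $p=0$ and $d\geq2$, the estimates
$$n(n+1)/2\leq C(n,d,K)\leq n^2$$
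were obtained by Kuzmin \cite{Kuz} and Razmyslov \cite{Raz}, respectively. The
lower one comes from the non-zero word
\begin{equation}\label{kuz}
x^{n-1}yx^{n-2}y\cdots x^2yxy.
\end{equation}
According to Kuzmin's conjecture, no longer word is non-zero. This is known for
$n\leq4$ \cite{Vau} and for $n=5$, $d=2$ \cite{SZ}. Goel \cite{Goel} has recently
lowered the upper estimate to $n^2-2$ for $n\geq3$.

In positive characteristic there are polynomial upper bounds \cite{DM,Dom}, and
the word (\ref{kuz}) remains non-zero \cite{Dom}. Lopatin \cite{Lop} treated
$n=3$ in every characteristic. His computation starts from the fact that a
non-zero word contains each letter at most three times. His recursive estimate
$C(n,d,K)\leq d\sum_{i=2}^n(i-1)C([n/i],d,K)+1$ for $p=0$ or $p>n/2$ \cite{Lop2}
also proceeds one letter at a time. As far as we know, the exact bound for one
letter was known only for small $n$.

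We find this bound for all $n$: the word (\ref{kuz}) contains $x$ the greatest
possible number of times.

\begin{theo}\label{th1}
Let $p=0$ or $p>2n$, and let $n\geq3$, $d\geq2$. Then
$$D_1(n,d,K)=n(n-1)/2.$$
Moreover, $\deg f+\deg_Xf\leq n^2$ for every indecomposable multihomogeneous
$f\in R_{n,d}^+$ and every generic matrix $X$.
\end{theo}

\begin{theo}\label{th2}
The number $C_1=C_1(n,K)$ behaves as follows:
\begin{enumerate}
\item[] if $p=0$ or $p>2n$, then $C_1=n(n-1)/2+1$,
\item[] if $n/2<p<2n$, then $C_1$ is finite,
\item[] if $0<p\leq n/2$, then $C_1$ is infinite.
\end{enumerate}
In the first case we also have $\deg w+\deg_xw\leq n^2-1$ for every non-zero word
$w\in N_{n,d}$ and every letter $x$.
\end{theo}

The substance of Theorem~\ref{th2} is its first case, where the word (\ref{kuz})
attains both bounds. The other two cases are elementary, and the second is
implicit in \cite{Lop2}.

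\begin{concl}\label{cor}
Let $p=0$ or $p>2n$.

1) $D(n,d,K)\leq\frac{d}{d+1}\,n^2$ and $C(n,d,K)\leq\frac{d}{d+1}\,(n^2-1)+1$.

2) A word of length $n(n+1)/2$ is zero in $N_{n,d}$ if all but at most $n$ of its
letters coincide.

3) A non-zero word with exactly $l$ occurrences of letters other than $x$ has
length at most $(n^2+l-1)/2$.
\end{concl}

For two matrices, part 1) replaces Razmyslov's $n^2$ by $2n^2/3$. This is exact
for $n=3$ and $n=4$, where the values $6$ and $10$ were found by explicit
computation \cite{Ter,DS}. Part 2) proves Kuzmin's conjecture for words with one
predominant letter, and part 3) proves it asymptotically when $l=o(n^2)$.

We do not prove Kuzmin's conjecture in general. In fact, the length of
(\ref{kuz}) is also reached by elements of the opposite symmetry type.

\begin{theo}\label{th3}
Let $p=0$. There is a multilinear polynomial of degree $n(n+1)/2-1$, alternating
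in $[n^2/2]$ of its variables, which is not a consequence of $a^n=0$.
\end{theo}

The proof of Theorem~\ref{th1} starts from Razmyslov's observation that, modulo
decomposable invariants, a trace identity survives a twist by the sign
character. This allows us to write $X_r=A_rB$, where $A_r$ and $B$ have
anticommuting entries. Then $\tr(X_1)$ becomes a symplectic form, and we use the
associated Lefschetz operators to replace an invariant by an equivalent one that
is divisible by $\det(X_1)$. The passage to anticommuting variables is an
instance of Howe's skew duality \cite{Howe}, and the Lefschetz operators are
those familiar from Hodge theory.

\section{Matrix invariant algebra}
In this section $p=0$ or $p>2n$. We put $X=X_1$.

\subsection{Auxiliary results}
Let $J^+$ and $J^-$ be the ideals of the group algebra $KS_m$ generated,
respectively, by
$$s^+=\sum_{\pi\in S_{n+1}}\pi\qquad\mbox{and}\qquad
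s^-=\sum_{\pi\in S_{n+1}}\sign(\pi)\pi.$$
For $m\leq n$ we put $J^\pm=0$. The automorphism $\pi\mapsto\sign(\pi)\pi$ of
$KS_m$, which we call the {\it sign twist}, interchanges $J^+$ and $J^-$.

We use two standard facts on Specht modules $S^\la$ (see \cite{Jam,JK}).
\begin{enumerate}
\item[(a)] If all hook lengths of $\la$ are non-zero in $K$, then $S^\la$ is
absolutely simple and projective. Thus $\End(S^\la)=e_\la KS_m$ for a central
idempotent $e_\la$, which is given by the same formula as in characteristic zero.
\item[(b)] The module induced from $S^\nu$ to the next symmetric group has a
filtration whose factors are the $S^\la$ with $\la$ obtained from $\nu$ by adding
a box.
\end{enumerate}
Call a diagram {\it small} if it lies in the $n\times n$ square. Fact (a) applies
to small diagrams. Let $e=\sum e_\la$, the sum over all small $\la$ with $m$
boxes. The algebra $eKS_m$ is semisimple, and $e$ is fixed by the sign twist and
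by $\pi\mapsto\pi^{-1}$.

\begin{lemma}\label{ideal}
$(1-e)KS_m=J^++J^-$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m\leq n$ we have $e=1$, so let $m>n$.

Since $(n+1)!\neq0$ in $K$, the ranks of $s^\pm$ on a Specht module are the same
as in characteristic zero. Hence $S^\la$ is killed by both $s^+$ and $s^-$ iff
$\la$ is small. In particular $eJ^\pm=0$. It remains to show that a simple module
$L$ killed by $J^++J^-$ is isomorphic to $S^\la$ with $\la$ small.

By induction, the restriction of $L$ to $S_{m-1}$ contains $S^\nu$ for some small
$\nu$. So $L$ is a quotient of the induced module. Adding a box to $\nu$ gives a
diagram with all hook lengths at most $2n$. By (a) and (b), $L$ is a Specht
module, and its diagram must be small.
\end{proof}

Write $e=\sum_\pi e(\pi)\pi$, and define a linear operator $\eps$ on the
component of degree $m$ of $K_{n,d}$ by
$$\eps\Big(\prod_{s=1}^m x_{i_s,j_s}(r_s)\Big)=
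\sum_{\pi\in S_m}e(\pi)\prod_{s=1}^m x_{i_s,j_{\pi(s)}}(r_s).$$
This is well defined because $e$ is central. The operator $\eps$ is idempotent
and commutes with $G$. It preserves the degree in the entries of each row of each
$X_r$.

The next lemma is Razmyslov's argument \cite{Raz}.

\begin{lemma}\label{twist}
$\eps(f)\equiv f$ for every $f\in R_{n,d}^+$.
\end{lemma}
\begin{proof}
Fix $r_1,\ldots,r_m$. For $\pi\in S_m$ put
$$T_\pi=\sum_{i_1,\ldots,i_m}\ \prod_{s=1}^m x_{i_s,i_{\pi(s)}}(r_s),$$
and extend $T$ linearly to $KS_m$. The invariant $T_\pi$ is a product of traces,
one for each cycle of $\pi$. Such products span $R_{n,d}^+$, and
$\eps(T_\pi)=T_{\pi e}$. By Lemma~\ref{ideal} it is enough to show that
$T_b\equiv0$ for $b\in J^\pm$.

If $b\in J^-$, then $T_b=0$, since $b$ kills $(K^n)^{\otimes m}$. Let $b\in J^+$,
and let $b'\in J^-$ be its sign twist. Only the $m$-cycles contribute to $T_b$
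modulo decomposable invariants, and all of them have the sign $(-1)^{m-1}$. Hence
$T_b\equiv(-1)^{m-1}T_{b'}=0$.
\end{proof}

Call the {\it width} of $f\in K_{n,d}$ its total degree in the variables
$x_{i1}(r)$, that is, in the first columns of all the generic matrices together.

\begin{lemma}\label{width}
Let $U=X^{a_1}Y_1\cdots X^{a_k}Y_k$, where $k\geq1$, $a_i\geq0$ and
$Y_i\in\{X_2,\ldots,X_d\}$. Then $\tr(U)\equiv f$ for an invariant $f$ of the
same multidegree and of width at most $k$.
\end{lemma}
\begin{proof}
We may assume that $Y_1,\ldots,Y_k$ are distinct generic matrices, since
identifying some of them afterwards does not increase the width. Let
$s_1,\ldots,s_k$ be commuting variables. Consider the $kn\times kn$ matrix
$$Z=\sum_{i=1}^k\big(E_{ii}\otimes s_iX+E_{i,i+1}\otimes Y_i\big),$$
where $E_{ij}$ are matrix units with indices taken modulo $k$. The first columns
of the generic matrices occur in only $k$ columns of $Z$. So all coefficients of
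$\det(1-Z)$, as a polynomial in $s_1,\ldots,s_k$, have width at most $k$.

Block elimination gives
$$\det(1-Z)=\prod_{i=1}^k\det(1-s_iX)\cdot
\det\big(1-(1-s_1X)^{-1}Y_1\cdots(1-s_kX)^{-1}Y_k\big).$$
The part of this expression which is linear in each $Y_i$ equals
$$-\prod_{i=1}^k\det(1-s_iX)\cdot
\tr\big((1-s_1X)^{-1}Y_1\cdots(1-s_kX)^{-1}Y_k\big).$$
Take for $-f$ its coefficient of $s_1^{a_1}\cdots s_k^{a_k}$.
\end{proof}

\subsection{Passage to the Grassmann algebra}
Let $\Lambda$ be the Grassmann algebra freely generated by the entries of
$n\times n$ matrices $A_1,\ldots,A_d,B$. The entries of the products $A_rB$ are
even, so there is a homomorphism of algebras
$$\Phi:K_{n,d}\to\Lambda,\qquad X_r\mapsto A_rB.$$
Let $H$ be a second copy of $GL_n(K)$. The substitutions
$A_r\mapsto g^{-1}A_rh$, $B\mapsto h^{-1}Bg$ define an action of $G\times H$ on
$\Lambda$. The map $\Phi$ commutes with $G$, and its image lies in $\Lambda^H$.

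\begin{lemma}\label{howe}
We have $\Phi\eps=\Phi$, and $\Phi$ maps $\eps(K_{n,d})$ bijectively onto
$\Lambda^H$.
\end{lemma}
\begin{proof}
Let $P=K^{nd}$ have a basis indexed by the rows of $X_1,\ldots,X_d$, let $Q=K^n$
have a basis indexed by the column numbers, and let $W=K^n$ carry the action of
$H$ on the rows of $B$. The component of degree $m$ of $K_{n,d}$ is
$P^{\otimes m}\otimes_{KS_m}Q^{\otimes m}$, and $\eps$ acts on it as $1\otimes e$.

The action of the scalars of $H$ shows that an element of $\Lambda^H$ is a sum of
terms having the same degree, say $m$, in $B$ and in $A_1,\ldots,A_d$ together.
Since $p\neq2$, the corresponding component of $\Lambda$ is
\begin{equation}\label{comp}
{\textstyle\bigwedge^m}(P\otimes W^*)\otimes{\textstyle\bigwedge^m}(W\otimes Q)
=P^{\otimes m}\otimes_{KS_m}M\otimes_{KS_m}Q^{\otimes m}.
\end{equation}
Here $M=\End(W^{\otimes m})$, and $\pi\in S_m$ acts on either side of $M$ by
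composition with $\sign(\pi)\pi$. Up to a sign depending only on $m$, we have
$\Phi(u\otimes v)=u\otimes{\rm id}\otimes v$.

The ideal $J^+$ kills $M$, and $J^-$ kills $Q^{\otimes m}$. By Lemma~\ref{ideal}
we get $\Phi\eps=\Phi$, and we may replace $M$ in (\ref{comp}) by
$Me=eMe\oplus(1-e)Me$.

The summand of (\ref{comp}) coming from $(1-e)Me$ has the form
${\rm Hom}(L_0,L_1)$. Here $L_0$ is a submodule of a sum of copies of
$(1-e)W^{\otimes m}$, and $L_1$ is a quotient of a sum of copies of
$eW^{\otimes m}$. Since $e$ commutes with $S_m$, it acts on $W^{\otimes m}$ as
some element of the group algebra $KH$. This element is $0$ on $L_0$ and $1$ on
$L_1$. So the summand has no non-zero $H$-invariants.

In the other summand both tensor products are taken over the semisimple algebra
$eKS_m$, so they commute with taking $H$-invariants. The space $M^H$ is spanned by
permutations in every characteristic \cite{DP}. The algebra $eKS_m$ acts
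faithfully on $W^{\otimes m}$, because small diagrams have at most $n$ rows.
Hence $(eMe)^H\simeq eKS_m$, and the $H$-invariants of (\ref{comp}) are
$$P^{\otimes m}e\otimes_{eKS_m}eKS_m\otimes_{eKS_m}eQ^{\otimes m}.$$
The map $\Phi$ identifies this space with
$P^{\otimes m}\otimes_{KS_m}eQ^{\otimes m}$, as required.
\end{proof}

Let $\Psi:\Lambda^H\to\eps(K_{n,d})$ be the inverse map, so that $\Psi\Phi=\eps$.
It commutes with $G$. It takes the degree in a row of $A_r$ to the degree in the
same row of $X_r$. If $u,v\in\Lambda^{G\times H}$ have no constant term, then
$uv=\Phi(\Psi(u)\Psi(v))$, and Lemma~\ref{twist} gives
\begin{equation}\label{prod}
\Psi(uv)=\eps\big(\Psi(u)\Psi(v)\big)\equiv0.
\end{equation}

Split the entries of $A_1=(a_{ij})$ and $B=(b_{ij})$ into the $n^2$ {\it pairs}
$(a_{ij},b_{ji})$. For a pair $\sigma=(a,b)$, let $E_\sigma$ be multiplication by
$ab$, and let $F_\sigma=\partial_b\partial_a$. Thus $F_\sigma$ deletes the factor
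$ab$ from a monomial and kills the monomials not divisible by $ab$. Operators
belonging to different pairs commute, and $E_\sigma^2=F_\sigma^2=0$.

Denote by $E^{(j)}$ and $F^{(j)}$ the $j$th elementary symmetric polynomials in
the $E_\sigma$ and in the $F_\sigma$, respectively. These operators commute with
$G\times H$. Indeed, $E^{(1)}$ is multiplication by $\tr(A_1B)$, and $F^{(1)}$ is
contraction with the dual invariant form. In characteristic zero
$E^{(j)}=(E^{(1)})^j/j!$ and $F^{(j)}=(F^{(1)})^j/j!$. Since the operators and the
group action are defined over $\mathbb Z$, the claim follows for every $K$. Put
$$\Theta=\sum_{j\geq0}(-1)^jE^{(j)}F^{(j)}.$$

\begin{lemma}\label{theta}
Let $u\in\Lambda$ be a monomial of total degree $n^2-\delta$ in the entries of
$A_1$ and $B$, and of degree at most $c$ in the first column of $B$.

1) If $\delta<0$, then $\Theta(u)=0$.

2) If $\delta\geq0$, then every monomial of $\Theta(u)$ has degree at least
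$n-c-\delta$ in the first row of $A_1$.
\end{lemma}
\begin{proof}
The operator $\Theta$ is the degree-preserving part of
$\prod_\sigma(1+E_\sigma)(1-F_\sigma)$. The factor belonging to $\sigma=(a,b)$
affects only the variables $a,b$, and acts on them by
$$1\mapsto1+ab,\qquad a\mapsto a,\qquad b\mapsto b,\qquad ab\mapsto-1.$$
Call a pair {\it full} if both its variables occur in $u$, and {\it empty} if
neither does. If there are $t$ full pairs, then there are $t+\delta$ empty ones.
Every monomial of $\Theta(u)$ is obtained by deleting all the full pairs and
filling $t$ of the empty pairs. This is impossible if $\delta<0$.

Let $\delta\geq0$. For at least $n-c$ indices $j$, the variable $b_{j1}$ does not
occur in $u$. For such $j$ the new monomial contains $a_{1j}$, unless
$(a_{1j},b_{j1})$ is one of the $\delta$ empty pairs that were not filled.
\end{proof}

\subsection{Bounds on the degree in one matrix}
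\begin{prop}\label{main}
Let $f\in R_{n,d}$ be multihomogeneous, with $\deg f=m$ and $\deg_Xf=q<m$. Put
$\delta=n^2-m-q$. Then $f$ is decomposable in each of the following cases:

1) $\delta<0$;

2) the width of $f$ is less than $n-\delta$.
\end{prop}
\begin{proof}
Consider the invariant $f'=\Psi\Theta\Phi(f)$, which has the same multidegree as
$f$. For $j\geq1$, the element $E^{(j)}F^{(j)}\Phi(f)$ is the product of the
$G\times H$-invariants $E^{(j)}(1)$ and $F^{(j)}\Phi(f)$. Neither has a constant
term, since the second has degree $m-q>0$ in $A_2,\ldots,A_d$. So (\ref{prod}) and
Lemma~\ref{twist} yield
$$f'\equiv\Psi\Phi(f)=\eps(f)\equiv f.$$

If $\delta<0$, then $f'=0$ by Lemma~\ref{theta}, and we are done.

Now let $\delta\geq0$, and let $f$ have width $c<n-\delta$. The monomials of
$\Phi(f)$ have degree at most $c$ in the first column of $B$. By
Lemma~\ref{theta}, every monomial of $\Theta\Phi(f)$ involves the first row of
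$A_1$. Hence every monomial of $f'$ involves the first row of $X$.

Over the algebraic closure of $K$, every singular matrix is conjugate to one with
zero first row. Since $f'$ is invariant, it vanishes whenever $\det(X)=0$. The
determinant is irreducible, so $f'=\det(X)f''$ for some $f''\in R_{n,d}$. As
$q<m$, we have $f''\in R_{n,d}^+$. Thus $f\equiv f'\equiv0$.
\end{proof}

\begin{predl}\label{upper}
Let $U$ be a word in the generic matrices which is not a power of $X$. If
$\tr(U)$ is indecomposable, then
$$\deg U+\deg_XU\leq n^2\qquad\mbox{and}\qquad\deg_XU\leq n(n-1)/2.$$
\end{predl}
\begin{proof}
Let $q=\deg_XU$ and $k=\deg U-q$, so that $\delta=n^2-2q-k$. The first inequality
says that $\delta\geq0$, which holds by case 1) of Proposition~\ref{main}.

By Lemma~\ref{width}, $\tr(U)$ is equivalent to an invariant of width at most $k$.
Case 2) therefore gives
$$n\leq k+\delta=n^2-2q,$$
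which is the second inequality.
\end{proof}

The next statement is a trace version of Kuzmin's example (cf.\ \cite{Kuz,Dom}).

\begin{predl}\label{lower}
Let $k$ be the odd one of the numbers $n-1$ and $n$, and let $Y=X_2$. Then
$$f=\tr(X^{n-1}YX^{n-2}Y\cdots X^{n-k}Y)$$
is indecomposable, and $\deg_Xf=n(n-1)/2$.
\end{predl}
\begin{proof}
Substitute $X=\diag(t_1,\ldots,t_n)$ and $Y=E_{12}+\cdots+E_{k-1,k}+E_{k1}$.
Invariants of $X$ alone become symmetric polynomials. Invariants of degree $l$ in
$Y$ with $0<l<k$ vanish, since no product of $l$ entries of this cycle is
invariant under the diagonal torus. So if $f$ were decomposable, its value would
lie in the ideal generated by the symmetric polynomials without constant term.

Antisymmetrization in $t_1,\ldots,t_n$ kills this ideal in degree $n(n-1)/2$,
because there are no non-zero skew-symmetric polynomials of smaller degree. On
the other hand, the value of $f$ is the sum of the $k$ monomials obtained from
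$t_1^{n-1}\cdots t_k^{n-k}$ by cyclic shifts of $t_1,\ldots,t_k$. These shifts are
even, so its antisymmetrization is $k\prod_{i<j}(t_i-t_j)\neq0$.
\end{proof}

We can now prove Theorem~\ref{th1}.

\medskip
\begin{proof}
Traces of words span $R_{n,d}^+$ modulo decomposable invariants. The trace
$\tr(X^q)$ is decomposable for $q>n$. For $q\leq n$ it satisfies both bounds,
since $2n\leq n^2$, and $n\leq n(n-1)/2$ when $n\geq3$. Statement~\ref{upper}
covers all other words, and Statement~\ref{lower} shows that $n(n-1)/2$ is
attained.
\end{proof}

\section{Associative algebra with the identity $a^n=0$}
\subsection{The case of characteristic equal to $0$ or greater than $2n$}
Let $w$ be a non-empty word in $x_1,\ldots,x_d$, and let $W$ be the same word in
$X_1,\ldots,X_d$. In every characteristic,
\begin{equation}\label{link}
w=0\mbox{ in }N_{n,d}\quad\Longleftrightarrow\quad
\tr(WX_{d+1})\equiv0\mbox{ in }R_{n,d+1}.
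\end{equation}
This is Lemma~3 of \cite{Lop}, a consequence of the Razmyslov--Procesi Theorem in
the form proved by Zubkov \cite{Zub}.

\begin{predl}\label{nil}
Let $p=0$ or $p>2n$. A non-zero word $w\in N_{n,d}$ satisfies
$\deg_xw\leq n(n-1)/2$ and $\deg w+\deg_xw\leq n^2-1$ for every letter $x$.
Moreover, $C_1(n,K)=n(n-1)/2+1$.
\end{predl}
\begin{proof}
The inequalities follow from (\ref{link}) and Statement~\ref{upper}. In any
algebra, a product of $q$ elements of the ideal generated by $x$ is a linear
combination of values of words with $q$ occurrences of $x$. Hence
$C_1(n,K)\leq n(n-1)/2+1$.

Take $k$ as in Statement~\ref{lower}, and let $w=x^{n-1}yx^{n-2}\cdots yx^{n-k}$.
If $w$ were zero, then (\ref{link}) and the substitution $X_3=Y$ would contradict
that statement. So $C_1(n,K)>n(n-1)/2$.
\end{proof}

Corollary~\ref{cor} follows. A word of length $m$ in $d$ letters contains some
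letter at least $m/d$ times. Together with Statements~\ref{upper} and \ref{nil}
and the decomposability of $\tr(X^q)$ for $q>n$, this gives part 1). Part 3) is
the inequality $2\deg w-l\leq n^2-1$, and part 2) is its case $l\leq n$.

\subsection{The case of small characteristic}
The following two statements complete the proof of Theorem~\ref{th2}. The first
is a qualitative form of the estimate from \cite{Lop2} quoted in the Introduction.

\begin{predl}
If $p>n/2$, then $C_1(n,K)$ is finite.
\end{predl}
\begin{proof}
Let $N$ satisfy $a^n=0$. First let $x\in N$ be such that $x^2=0$, and put
$r=[n/2]$. Take the component of degree $r$ in $y$ of $(x+y)^n=0$, and multiply
it by $x$ on the right if $n$ is even. We obtain $(xy)^rx=0$ for all $y\in N$.

So the algebra $xN$ satisfies $a^r=0$ modulo its ideal $\{u\in xN\mid ux=0\}$.
Since $r<p$, the Nagata--Higman Theorem gives $(xN)^cx=0$, where $c$ depends only
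on $r$. As $x^2=0$, the $(c+1)$th power of the ideal generated by $x$ is zero.

For arbitrary $x$, apply this to $x^{2^i}$ modulo the ideal generated by
$x^{2^{i+1}}$, for all $i$ with $2^i<n$.
\end{proof}

\begin{predl}
If $0<p\leq n/2$, then $C_1(n,K)$ is infinite.
\end{predl}
\begin{proof}
Let $\mathfrak c$ be the augmentation ideal of the commutative algebra
$K[c_1,c_2,\ldots]/(c_1^2,c_2^2,\ldots)$, and let $N=KE_{12}+M_2(\mathfrak c)$.
For $u\in N$, the elements $\tr(u)$ and $\det(u)$ lie in $\mathfrak c$, so their
$p$th powers vanish. Raising $u^2=\tr(u)u-\det(u)$ to the $p$th power gives
$u^{2p}=0$. But for $x=E_{12}$ and $y_i=c_iE_{21}$ we have
$xy_1\cdots xy_q=c_1\cdots c_qE_{11}\neq0$ for every $q$.
\end{proof}

We do not know whether $C_1(n,K)=n(n-1)/2+1$ for all $p>n/2$. By \cite{Lop} this
is so for $n=3$.

\subsection{Alternating polynomials}
Here we prove Theorem~\ref{th3}. Let $p=0$, $k=n-[n/2]$ and $q=2k(n-k)$. Then
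$$q=[n^2/2],\qquad q+k-1=n(n+1)/2-1.$$
Write $h_m$ for the complete symmetric polynomial of degree $m$ in any list of
commuting arguments. Let $t=(t_1,\ldots,t_k)$ and $O=K[[t_1,\ldots,t_k]]$. Let
$I_i$ be the ideal of $O$ generated by all $h_m(t,t_i)$ with $m\geq n-k$, where
$t_i$ is repeated as a $(k+1)$th argument. Put $I=\sum_it_iI_i$.

Note that $I_i$ is the smallest ideal modulo which the polynomial
$Q_i(z)=(z-t_i)\prod_l(z-t_l)$ divides $z^n$.

\begin{lemma}\label{socle}
Some monomial of degree $k(n-k)$ does not lie in $I$.
\end{lemma}
\begin{proof}
We have the identities
\begin{equation}\label{euler}
\sum_it_ih_m(t,t_i)=(m+1)h_{m+1}(t),\qquad
h_{m+1}(t,t_i)=h_{m+1}(t)+t_ih_m(t,t_i).
\end{equation}
By induction on $m$ they show that $I$ is generated by the $k$ forms
$t_ih_{n-k}(t,t_i)$ of degree $n-k+1$. Since $t_i^n\in I_i$, the algebra $O/I$ is
finite dimensional. So it is a graded complete intersection, and its top degree
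is $k(n-k)$.
\end{proof}

Adjoin to $O$ pairwise anticommuting elements $\xi_1,\ldots,\xi_k$ with
$\xi_i^2=t_i$, and factor out the ideal generated by all $\xi_iI_i$. Call the
result $\mathcal C$. The image of $O$ in $\mathcal C$ is $O/I$.

Let $\Gamma$ be the Grassmann algebra on $\theta_1,\ldots,\theta_q$. Let
$\mathcal L$ be the subalgebra without unit of the ordinary tensor product
$K[\xi]\otimes\Gamma$ generated by the elements $\xi\otimes\theta_j$. The
substitution $\xi\mapsto\xi_i$ gives a homomorphism $u\mapsto u_i$ from
$\mathcal L$ to $\mathcal C\otimes\Gamma$. The images of these homomorphisms for
different $i$ commute.

\begin{lemma}\label{rel}
Let $u\in\mathcal L$, and let $T\subseteq\{1,\ldots,k\}$ have $l\geq1$ elements.
Then $h_{n-l+1}(u_i\mid i\in T)=0$.
\end{lemma}
\begin{proof}
The left-hand side is a combination, with coefficients polynomial in the $u_i$,
of the elements $h_m(u_1,\ldots,u_k)$ with $m>n-k$. We show that these vanish.

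Write $u=\al(\xi^2)+\xi\beta(\xi^2)$, where the polynomial $\al$ has even
coefficients and no constant term, and $\beta$ has odd coefficients. Put
$\al_i=\al(t_i)$ and $\beta_i=\beta(t_i)$. For a set of indices $S$, let $\al_S$
be the list of $\al_i$ with $i\in S$, and let $\bar\al=(\al_1,\ldots,\al_k)$.
Since $(\xi_i\beta_i)^2=0$, expanding $\prod_i(1-zu_i)^{-1}$ gives
$$h_m(u_1,\ldots,u_k)=\sum_S\Big(\prod_{i\in S}\xi_i\beta_i\Big)\,
h_{m-|S|}(\bar\al,\al_S).$$
The product $\prod_{i\in S}\beta_i$ is skew-symmetric in the variables $t_i$,
$i\in S$. So it is divisible by their Vandermonde determinant $\Delta(t_S)$. It is
therefore enough to prove that
\begin{equation}\label{need}
h_m(\bar\al)\in I,\qquad
\Delta(t_S)\,h_{m-|S|}(\bar\al,\al_S)\in\sum_{i\in S}I_i
\quad\mbox{for }S\neq\emptyset.
\end{equation}
These are polynomial conditions on the coefficients of $\al$. So we may assume
that $\al\in zK[z]$ and $\al'(0)\neq0$.

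Over $O/I_i$, multiplication by $\al(z)$ on the polynomials modulo $z^n$ has
characteristic polynomial $z^n$. On the quotient modulo $Q_i(z)$ its
characteristic polynomial is $(z-\al_i)\prod_l(z-\al_l)$, which therefore divides
$z^n$. Thus $h_{m-1}(\bar\al,\al_i)\in I_i$. The first inclusion in (\ref{need})
now follows from (\ref{euler}).

Next, $h_{m-|S|}(\bar\al,\al_S)$ is the divided difference of
$h_{m-1}(\bar\al,z)$ at the points $\al_S$. Hence its product with $\Delta(\al_S)$
lies in $\sum_{i\in S}I_i$. Since $\Delta(\al_S)/\Delta(t_S)$ is a unit of $O$, the
second inclusion follows.
\end{proof}

Now we can prove Theorem~\ref{th3}.

\medskip
\begin{proof}
Consider the free algebra on $x_1,\ldots,x_q,y_1,\ldots,y_{k-1}$. For a polynomial
$w$ in the $x_j$, let $\rho_i(w)\in\mathcal C\otimes\Gamma$ be its value at
$x_j=\xi_i\otimes\theta_j$. Define a linear map $\rho$ by
$$\rho(w_1y_1w_2\cdots y_{k-1}w_k)=\rho_1(w_1)\cdots\rho_k(w_k),$$
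where the $w_i$ are possibly empty words in the $x_j$, and let $\rho$ vanish on
all other words.

We claim that $\rho(g_1f^ng_2)=0$ for all words $g_1,g_2$ and every $f$ without
constant term. Write $f=f_0+f_1$, where $f_0$ is the part involving no $y_i$.
Then $g_1f^ng_2$ is a linear combination of sums
$$\sum_{a_1+\cdots+a_l=n-l+1}g_1f_0^{a_1}v_1f_0^{a_2}\cdots v_{l-1}f_0^{a_l}g_2,$$
where each word $v_s$ involves some $y_i$. The map $\rho$ kills such a sum unless
its letters $y_i$, read from left to right, are $y_1,\ldots,y_{k-1}$. In that case
the $l$ powers of $f_0$ fall into $l$ different blocks $w_i$, say those with
$i\in T$. The image of the sum then has the form
$b\,h_{n-l+1}(\rho_i(f_0)\mid i\in T)\,b'$, and it is zero by Lemma~\ref{rel}.

By Lemma~\ref{socle}, choose a monomial $t_1^{c_1}\cdots t_k^{c_k}\notin I$ of
degree $q/2$. Cut $x_1\cdots x_q$ into consecutive words $w_i$ of lengths $2c_i$.
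Let $f$ be the result of alternating $w_1y_1w_2\cdots y_{k-1}w_k$ in
$x_1,\ldots,x_q$. Then
$$\rho(f)=q!\;t_1^{c_1}\cdots t_k^{c_k}\otimes\theta_1\cdots\theta_q\neq0.$$
So $f$ is not a consequence of $a^n=0$, and its degree is $q+k-1=n(n+1)/2-1$.
\end{proof}

\end{document}
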